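\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{tikz-cd}
\usepackage[english]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A Short Proof of the $\infty$-Categorical Reflection Theorem}
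\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reflection theorem of Ragimov and Schlank \cite{RS}: in a presentable $\infty$-category, every full subcategory closed under limits and $\kappa$-filtered colimits is reflective and presentable. The proof consists of a counting argument and one tower of pullbacks. It uses neither pure morphisms nor estimates on the sizes of objects.
\end{abstract}

\tableofcontents

\section{Introduction}

Many $\infty$-categories are defined by imposing a condition on the objects of a presentable $\infty$-category $\cC$. Sheaves, Segal objects and complete modules all arise in this way. To work with the resulting full subcategory $\cD\subset\cC$, one wants to know that it is again presentable, and that it is \emph{reflective}, meaning that its inclusion has a left adjoint. Both are standard when the condition is locality with respect to a small set of morphisms. Often, however, no such set is in sight, and all one can check is that the condition is stable under certain operations. One therefore asks:
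\begin{quote}
\emph{Which closure properties force a full subcategory of a presentable $\infty$-category to be reflective and presentable?}
\end{quote}

For ordinary categories the answer is the reflection theorem of Ad\'amek and Rosick\'y \cite{AR89}, which extends a result of Makkai and Pitts \cite{MP} on locally finitely presentable categories. For $\infty$-categories it is the following theorem of Ragimov and Schlank \cite[Theorem 1.1]{RS}. The purpose of this paper is to give it a simpler proof.

\begin{theorem}[Theorem \ref{thm:reflection}]\label{thm:intro}
For a full subcategory $\cD$ of a presentable $\infty$-category $\cC$, the following conditions are equivalent:
\begin{enumerate}
\item There is a regular cardinal $\kappa$ such that $\cD$ is closed in $\cC$ under small limits and small $\kappa$-filtered colimits.
\item $\cD$ is presentable and reflective in $\cC$.
\end{enumerate}
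\end{theorem}

The content lies in $(1)\Rightarrow(2)$. The only earlier $\infty$-categorical proof that we know of is the one in \cite{RS}, which follows the plan of \cite[Chapter 2]{AR94}. It first shows that $\cD$ is closed under pure subobjects. This requires computing a category of cones with retractions, by means of a hammock localization, and then analyzing an explicit semi-cosimplicial diagram built from it. A transfinite construction, together with cardinality estimates, then gives enough small pure subobjects to make $\cD$ accessible. The left adjoint finally comes from a general adjoint functor theorem.

The proof below needs none of these steps. We construct an endofunctor of $\cC$ that takes values in $\cD$ and restricts to the identity of $\cD$, and obtain the left adjoint as a retract of it. The only inputs are the basic facts on compact objects and idempotents listed in Section \ref{sec:conventions}. In particular we do not use the $1$-categorical theorem, or the stability of accessible $\infty$-categories under limits.

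The hypothesis on colimits cannot simply be dropped. Already for locally presentable $1$-categories, the reflectivity of all limit-closed full subcategories is equivalent to the weak Vop\v{e}nka principle \cite[\S 6.D]{AR94}; see \cite{CG} for homotopical versions. In our construction of the left adjoint, this hypothesis enters only in Lemma \ref{lem:split}.

\subsection{Relation to Earlier Work}

Each ingredient of the proof has a precedent. What we believe to be new is that they can be combined, for one fixed cardinal $\kappa$, to prove the theorem.

\paragraph{Types.} The types of Section \ref{sec:types} are a categorical form of the positive primitive types of model theory, and choosing one realization of each type is a standard device there. The extension problems that they record also underlie purity and injectivity classes; see \cite{AR94} and the work of Rosick\'y, Ad\'amek and Borceux \cite{RAB}.

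\paragraph{Completion towers.} The functor $M$ of Lemma \ref{lem:split} is the familiar double dualization, or codensity, monad of a family of objects; see for instance \cite{DFI23}. The tower of Lemma \ref{lem:tower} is a version of the completion tower of Bousfield and Kan \cite{BK}. Such towers for coaugmented functors, and their convergence on objects at which the coaugmentation splits, were studied by Dror Farjoun \cite{DF} and Libman \cite{Lib}. For monads on $\infty$-categories see \cite{DFI25}. We claim no novelty for that lemma, but we prove it in full. It plays the role of the semi-cosimplicial limit of iterated reduced powers in \cite[\S 4]{RS}.

\paragraph{Splitting an idempotent.} The passage from a weak reflection to a reflection by splitting an idempotent is also well known; see for instance \cite[\S 2]{CG}.

\subsection{Outline of the Proof of the Reflection Theorem}

Fix an uncountable $\kappa$ such that $\cC$ is $\kappa$-presentable and $\cD$ is closed under limits and $\kappa$-filtered colimits. Call a functor \emph{$\kappa$-continuous} if it preserves $\kappa$-filtered colimits.

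\medskip
\noindent\textbf{Finding test objects:} In Section \ref{sec:types} we choose a small set $G$ of objects of $\cD$ with the following property: a natural transformation between $\kappa$-continuous functors that is invertible on $G$ is invertible on all of $\cD$. The existence of $G$ is a counting argument and uses no closure property of $\cD$.

\medskip
\noindent\textbf{Fixing the test objects:} In Section \ref{sec:fixing} we construct, for any small set $G$ of objects of $\cD$, a $\kappa$-continuous functor $R\colon\cC\to\cC$ with values in $\cD$ and a natural transformation $\theta\colon\Id\to R$ that is invertible on $G$. The objects of $G$ may be arbitrarily large, and the point is that $\kappa$ does not have to grow with them.

\medskip
\noindent\textbf{Extracting the left adjoint:} Together, these two steps show that $\theta$ is invertible on $\cD$. In Section \ref{sec:proof} we deduce that every $c\in\cC$ has a reflection in $\cD$, namely a retract of $Rc$.

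\subsection{Conventions}\label{sec:conventions}

Our terminology is that of \cite{HTT}, except that from now on ``category'' means $\infty$-category. Full subcategories are closed under equivalences, and all limits and colimits are small.

\begin{notation}\leavevmode
\begin{itemize}
\item $\cS$ is the category of spaces and $\Set$ is the category of sets.
\item $\cC^\kappa\subset\cC$ is the full subcategory of $\kappa$-compact objects, and $\cC^\kappa_{/X}:=\cC^\kappa\times_{\cC}\cC_{/X}$.
\item For an object $B$ and a space $K$, we write $B^K$ for the limit of the constant $K$-indexed diagram at $B$.
\item $\cC$ is \emph{$\kappa$-presentable} if it is cocomplete and $\kappa$-accessible.
\end{itemize}
\end{notation}

A presentable category is complete, and it is $\kappa$-presentable for arbitrarily large regular $\kappa$ \cite[5.5.2.4, \S 5.4.2]{HTT}. We shall use the following standard facts, in which $\cC$ is $\kappa$-presentable.

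\begin{enumerate}
\item[(F1)] The category $\cC^\kappa$ is essentially small. For each $X\in\cC$, the category $\cC^\kappa_{/X}$ is $\kappa$-filtered and $X$ is the colimit of its projection to $\cC$. The functors $\Map(z,-)$, for $z\in\cC^\kappa$, jointly detect equivalences \cite[\S 5.3.5, \S 5.4.2]{HTT}.
\item[(F2)] Every functor $\cC^\kappa\to\cC$ has a left Kan extension to $\cC$. A functor $\cC\to\cC$ is $\kappa$-continuous if and only if it is the left Kan extension of its restriction to $\cC^\kappa$ \cite[5.3.5.8]{HTT}.
\item[(F3)] In $\cS$, $\kappa$-small limits commute with $\kappa$-filtered colimits \cite[5.3.3.3]{HTT}. By (F1) the same holds in $\cC$. Hence a $\kappa$-small limit of $\kappa$-continuous functors to $\cS$ or to $\cC$ is $\kappa$-continuous.
\item[(F4)] A complete category is idempotent complete. On a locally small idempotent complete category, every retract of a corepresentable functor is corepresentable \cite[\S 4.4.5, \S 5.1.4]{HTT}.
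\end{enumerate}

\section{From Types to Test Objects}\label{sec:types}

In this section we find a small set of objects of $\cD$ on which the invertibility of natural transformations can be tested. Throughout, $\cC$ is a $\kappa$-presentable category.

\begin{definition}
Let $u\colon x\to X$ be a morphism of $\cC$ with $x\in\cC^\kappa$. The \emph{type} of $u$ is the set of equivalence classes of those objects $f\colon x\to y$ of $(\cC^\kappa)_{x/}$ along which $u$ extends, that is, for which $u\simeq u'f$ for some $u'\colon y\to X$.

A set $G$ of objects of $\cC$ \emph{realizes the types of $X$} if, for every $x\in\cC^\kappa$, every morphism $x\to X$ has the same type as some morphism $x\to B$ with $B\in G$.
\end{definition}

\begin{lemma}\label{lem:count}
Every full subcategory $\cD\subset\cC$ contains a small set of objects $G$ that realizes the types of all objects of $\cD$.
\end{lemma}

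\begin{proof}
Since $\cC^\kappa$ is essentially small, there is, up to equivalence, only a small set of pairs $(x,t)$ where $x\in\cC^\kappa$ and $t$ is the type of a morphism from $x$ to an object of $\cD$. Choose one such morphism for each pair, and let $G$ be the set of their targets.
\end{proof}

\begin{lemma}\label{lem:surj}
Assume that $G$ realizes the types of $X$. Let $\alpha\colon P\to Q$ be a natural transformation between $\kappa$-continuous functors $\cC\to\Set$. If $\alpha_B$ is surjective for all $B\in G$, then $\alpha_X$ is surjective.
\end{lemma}

\begin{proof}
By (F1), every element of $Q(X)$ has the form $u_*q$, for some $u\colon x\to X$ with $x\in\cC^\kappa$ and some $q\in Q(x)$. Choose $v\colon x\to B$ of the same type as $u$, with $B\in G$. Then $v_*q$ lies in the image of $\alpha_B$.

The map $\alpha_B$ is the filtered colimit of the maps $\alpha_y$, indexed by the objects $y\to B$ of $\cC^\kappa_{/B}$, and $v$ is one of these objects. Hence $v$ factors as $x\xrightarrow{f}y\to B$, with $y\in\cC^\kappa$, in such a way that $f_*q=\alpha_y(p)$ for some $p\in P(y)$. Since $v$ extends along $f$, so does $u$, say $u\simeq u'f$. Thus
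\[
u_*q=u'_*f_*q=u'_*\alpha_y(p)=\alpha_X(u'_*p).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:test}
Assume that $G$ realizes the types of $X$. Let $\alpha\colon P\to Q$ be a natural transformation between $\kappa$-continuous functors $\cC\to\cC$. If $\alpha_B$ is an equivalence for all $B\in G$, then $\alpha_X$ is an equivalence.
\end{proposition}

\begin{proof}
After composing with $\Map(z,-)$ for each $z\in\cC^\kappa$, we may assume by (F1) that $P$ and $Q$ take values in $\cS$ instead. For $n\geq -1$, with $S^{-1}=\emptyset$, consider the natural transformation
\[
\alpha^{(n)}\colon P\longrightarrow P^{S^n}\times_{Q^{S^n}}Q
\]
induced by $S^n\to\mathrm{pt}$. Its target is $\kappa$-continuous by (F3), and it is an equivalence on $G$. As $\pi_0\colon\cS\to\Set$ preserves colimits, Lemma \ref{lem:surj} shows that $\alpha^{(n)}_X$ is surjective on $\pi_0$.

Let $F$ be the fiber of $\alpha_X$ over any point of $Q(X)$. On the fibers over that point, $\alpha^{(n)}_X$ is the inclusion of constant maps $F\to F^{S^n}$, which is therefore surjective on $\pi_0$ as well. So $F$ is nonempty and every map from a sphere to $F$ is null-homotopic. Hence $F$ is contractible, and $\alpha_X$ is an equivalence.
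\end{proof}

\section{Fixing a Small Set of Objects}\label{sec:fixing}

In this section $\kappa$ is an uncountable regular cardinal, $\cC$ is $\kappa$-presentable, and $\cD\subset\cC$ is a full subcategory closed under limits and $\kappa$-filtered colimits.

\begin{definition}
A functor $\cC\to\cC$ is \emph{admissible} if it is $\kappa$-continuous and takes values in $\cD$.
\end{definition}

Admissible functors are closed under composition. Since $\kappa$ is uncountable, (F3) shows that they are also closed under pullbacks and under limits of countable towers. Our goal is the following statement.

\begin{proposition}\label{prop:fix}
For every small set $G$ of objects of $\cD$, there are an admissible functor $R$ and a natural transformation $\theta\colon\Id\to R$ such that $\theta_B$ is an equivalence for all $B\in G$.
\end{proposition}

It is the combination of the next two lemmas. The first provides a natural transformation that has a left inverse at each $B\in G$, and the second turns left inverses into inverses.

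\subsection{First Step -- Obtaining Left Inverses}

\begin{lemma}\label{lem:split}
For every small set $G$ of objects of $\cD$, there are an admissible functor $T$ and a natural transformation $\eta\colon\Id\to T$ such that $\eta_B$ has a left inverse for all $B\in G$.
\end{lemma}

\begin{proof}
The functor $\cC\to(\prod_G\cS)^{\op}$ given by $c\mapsto(\Map(c,B))_{B\in G}$ has the right adjoint $(K_B)\mapsto\prod_B B^{K_B}$. Denote the composite of the two by $M$ and the unit by $\nu$, so that
\[
\nu_c\colon c\longrightarrow Mc=\prod_{B\in G}B^{\Map(c,B)}.
\]
The functor $M$ takes values in $\cD$, which is closed under limits. For $B\in G$, projection to the factor indexed by $B$, followed by evaluation at $\Id_B$, is a left inverse of $\nu_B$.

Let $T$ be the left Kan extension of $M|_{\cC^\kappa}$, that is,
\[
Tc=\colim_{(x\to c)\in\cC^\kappa_{/c}}Mx.
\]
It is $\kappa$-continuous by (F2), and it takes values in $\cD$ because this colimit is $\kappa$-filtered. The canonical map $\varepsilon\colon T\to M$ is an equivalence on $\cC^\kappa$. By (F2) the identity functor is left Kan extended from $\cC^\kappa$, so $\varepsilon$ induces an equivalence $\Map(\Id,T)\simeq\Map(\Id,M)$. Thus $\nu\simeq\varepsilon\eta$ for some $\eta\colon\Id\to T$. For $B\in G$, composing $\varepsilon_B$ with a left inverse of $\nu_B$ gives a left inverse of $\eta_B$.
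\end{proof}

\subsection{Second Step -- From Left Inverses to Inverses}

\begin{lemma}\label{lem:tower}
Let $T$ be admissible and let $\eta\colon\Id\to T$ be a natural transformation. There are an admissible functor $R$ and a natural transformation $\theta\colon\Id\to R$ such that $\theta_B$ is an equivalence whenever $\eta_B$ has a left inverse.
\end{lemma}

\begin{proof}
We define admissible functors $R_n$ and maps $\theta_n\colon\Id\to R_n$ by induction, starting with $R_0=T$ and $\theta_0=\eta$. Given $(R_n,\theta_n)$, form the naturality square on the left and the pullback on the right:
\[
\begin{tikzcd}
\Id \arrow[r,"\eta"] \arrow[d,"\theta_n"'] & T \arrow[d,"\theta_nT"] \\
R_n \arrow[r,"R_n\eta"'] & R_nT
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
R_{n+1} \arrow[r,"q_n"] \arrow[d,"p_n"'] & T \arrow[d,"\theta_nT"] \\
R_n \arrow[r,"R_n\eta"'] & R_nT.
\end{tikzcd}
\]
The functor $R_{n+1}$ is admissible, and the left square induces $\theta_{n+1}\colon\Id\to R_{n+1}$ together with homotopies $p_n\theta_{n+1}\simeq\theta_n$ and $q_n\theta_{n+1}\simeq\eta$. The maps $p_n$ thus form a tower in $\Fun(\cC,\cC)_{\Id/}$. Let $\theta\colon\Id\to R$ be its limit. Then $R$ is admissible.

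Suppose that $r\colon TB\to B$ is a left inverse of $\eta_B$. From now on $\theta_n$, $p_n$ and $q_n$ denote the components at $B$, unless another object is indicated. Put $s_n:=rq_n\colon R_{n+1}B\to B$. Then
\begin{align*}
s_n\theta_{n+1}&\simeq r\eta_B\simeq\Id_B,\\
\theta_ns_n&\simeq R_n(r)\,(\theta_n)_{TB}\,q_n\simeq R_n(r)\,R_n(\eta_B)\,p_n\simeq p_n,
\end{align*}
where the second line uses the naturality of $\theta_n$ and then the pullback square. By the second line, the tower $(R_nB,p_n)$ is a subtower of
\[
\cdots\longrightarrow R_2B\xrightarrow{\ s_1\ }B\xrightarrow{\ \theta_1\ }R_1B\xrightarrow{\ s_0\ }B\xrightarrow{\ \theta_0\ }R_0B.
\]
No further coherence is needed here, since a tower is freely generated by its consecutive maps. By the first line, the copies of $B$ form a subtower whose transition maps are equivalences. Both subtowers have the same limit as the whole tower, so the composite $RB\to R_1B\xrightarrow{s_0}B$ is an equivalence. Precomposing it with $\theta_B$ gives $s_0\theta_1\simeq\Id_B$. Hence $\theta_B$ is an equivalence.
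\end{proof}

This completes the proof of Proposition \ref{prop:fix}.

\section{Proving the Reflection Theorem}\label{sec:proof}

We now combine the two preceding sections.

\begin{theorem}\label{thm:reflection}
A full subcategory $\cD$ of a presentable category $\cC$ is presentable and reflective if and only if, for some regular cardinal $\kappa$, it is closed under limits and $\kappa$-filtered colimits.
\end{theorem}

\begin{proof}
Suppose that $\cD$ is presentable and reflective. Like every reflective subcategory, it is closed under limits. Its inclusion is a right adjoint between presentable categories, and so it is $\kappa$-continuous for some $\kappa$ \cite[5.5.2.9]{HTT}. This proves one direction.

Conversely, suppose that $\cD$ is closed under limits and $\kappa$-filtered colimits. This remains true when $\kappa$ is enlarged, so we may assume that $\kappa$ is uncountable and that $\cC$ is $\kappa$-presentable. Choose $G$ as in Lemma \ref{lem:count}, and then $\theta\colon\Id\to R$ as in Proposition \ref{prop:fix}. By Proposition \ref{prop:test}, $\theta_X$ is an equivalence for every $X\in\cD$.

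\medskip
\noindent\textbf{First part -- $\cD$ is reflective:} Fix $c\in\cC$, and consider the following maps, which are natural in $X\in\cD$:
\[
\Map(c,X)\xrightarrow{\ R\ }\Map(Rc,RX)\xrightarrow{\ \theta_c^*\ }\Map(c,RX).
\]
Their composite is postcomposition with $\theta_X$, and so it is an equivalence. The middle term is naturally equivalent to $\Map(Rc,X)$, again by means of $\theta_X$. Thus $\Map(c,-)|_{\cD}$ is a retract of the functor corepresented by $Rc\in\cD$. Since $\cD$ is complete, (F4) shows that $\Map(c,-)|_{\cD}$ is corepresentable. This holds for every $c$, so the inclusion has a left adjoint $L\colon\cC\to\cD$.

\medskip
\noindent\textbf{Second part -- $\cD$ is presentable:} Being reflective in $\cC$, the category $\cD$ is cocomplete. Its inclusion is $\kappa$-continuous, so $Lx$ is $\kappa$-compact in $\cD$ for each $x\in\cC^\kappa$. Every $X\in\cD$ is a $\kappa$-filtered colimit of such objects, because
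\[
X\simeq LX\simeq\colim_{(x\to X)\in\cC^\kappa_{/X}}Lx.
\]
Up to equivalence these objects form a small set, so $\cD$ is $\kappa$-presentable \cite[5.4.2.2]{HTT}.
\end{proof}

\begin{remark}
Once $L$ is known to exist, the second part applies to every regular $\kappa$, including $\omega$, for which $\cC$ is $\kappa$-presentable and $\cD$ is closed under $\kappa$-filtered colimits. Enlarging $\kappa$ in the proof therefore loses no information.
\end{remark}

Closure under pure subobjects, which is the main step in \cite{RS}, comes out of the same argument. Recall that $i\colon A\to X$ is \emph{$\kappa$-pure} if a morphism $u\colon x\to A$ extends along a morphism $x\to y$ of $\cC^\kappa$ whenever $iu$ does. In other words, $u$ and $iu$ always have the same type.

\begin{corollary}
Let $\kappa$, $\cC$ and $\cD$ be as in Section \ref{sec:fixing}. If $A\to X$ is $\kappa$-pure and $X\in\cD$, then $A\in\cD$.
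\end{corollary}

\begin{proof}
Take $G$ and $\theta\colon\Id\to R$ as in the proof of Theorem \ref{thm:reflection}. Since $G$ realizes the types of $X$, it realizes the types of $A$. Proposition \ref{prop:test} then gives $A\simeq RA\in\cD$.
\end{proof}

\phantomsection\addcontentsline{toc}{section}{\refname}
\end{document}
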